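# Weak pseudogap of the quasistatic spin fermion model with Ornstein–Zernike correlations: exact solution, line shape and vertex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing all-order treatments of the quasistatic spin fermion model either factorize the Ornstein–Zernike correlator or keep only leading logarithms of the correlation length $\xi$. We solve the model near a hot spot without either step. The Green's function is a cutoff-independent operator continued fraction, which converges factorially at every coupling and every real frequency. For large $\xi$ we derive the line shape in closed form, with a relative error that vanishes uniformly from the Fermi energy to beyond the pseudogap peaks. The ratio of the Fermi-level spectral density to the peak height is $(3e/4)\cos(\theta/2)\ln L/L$, where $L\simeq\ln\xi$ and $\theta$ is the angle between the two Fermi velocities. The factorized correlator gives $\xi^{-2/3}$ for this ratio, and the leading logarithms give zero. The spin vertex grows as $(L/\ln L)^2$. The charge vertex is not suppressed: it changes sign and approaches $-3$ times the spin vertex.

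## I. INTRODUCTION

Thermal antiferromagnetic fluctuations in a two-dimensional metal remove spectral weight from the Fermi energy at the hot spots, the points of the Fermi surface connected by ${\bf Q}=(\pi,\pi)$. When the spin fluctuation energy is small compared with $\pi T$, the electrons see a static Gaussian spin field. Schmalian, Pines and Stojković (SPS) [1] summed the diagrams of this problem into a continued fraction, extending a method of Sadovskii [2]. They found precursors of a spin density wave (SDW), an enhanced spin vertex and a strongly reduced charge vertex.

Their summation requires the correlator to factorize along the electron's path. Tchernyshyov [3] showed that this fails in one dimension. Kuchinskii and Sadovskii [4] found conditions under which it holds for a product of Lorentzians. Katanin [5] pointed out that it fails for the Ornstein–Zernike form, which is the susceptibility that defines the model.

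For that form, the established results are the one-loop self-energy [6] and the sum of leading logarithms [5,7,8]. The latter is an average over uniform SDW gaps, and it gives no weight at all at the Fermi energy. For exponential correlations, Bendjeddou, Efremov and Kiselev [9] recently showed that the fraction of SPS gives a residual weight proportional to the $2/3$ power of the damping rate, here $\xi^{-2/3}$. None of these results determines the depth of the pseudogap, or the low-energy vertices, in the Ornstein–Zernike model.

This paper determines both, with error bounds. The auxiliary bosons we use go back to Kubo's stochastic Liouville equation [10], and were applied to exponentially correlated pseudogap models in Refs. [9,11]. The norms in our estimates are those of the resolvent method for superdiffusion [12], and one step follows the idea of hypocoercivity [13].

Section II defines the model and Sec. III sums its diagrams. Section IV gives the line shape and Sec. V the vertex functions. The proof of the large-$\xi$ result is in two appendices.

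## II. THE SPIN FERMION MODEL NEAR A HOT SPOT

As in Ref. [1], we linearize the dispersion around ${\bf k}$ and ${\bf k+Q}$. These two branches are labeled by $\tau_z=\pm1$. Frequencies are measured from $(\varepsilon_{\bf k}+\varepsilon_{\bf k+Q})/2$, and $\delta=(\varepsilon_{\bf k}-\varepsilon_{\bf k+Q})/2$.

At a hot spot of the square lattice, the two velocities have the same magnitude $v$. We allow any angle $0\le\theta<\pi$ between them and put the $x$ axis along their bisector. With $c=\cos(\theta/2)$, $c'=\sin(\theta/2)$ and $\alpha_j=\tau_x\sigma_j$,

$$
H=\delta\tau_z-iv(c\,\partial_x+c'\tau_z\partial_y)+\boldsymbol\alpha\cdot\boldsymbol\phi({\bf r}),\qquad
\langle\phi_i({\bf r})\phi_j(0)\rangle=\delta_{ij}\,\lambda K_0(r/\xi). \tag{1}
$$

The Gaussian field $\boldsymbol\phi$ is the static staggered spin field multiplied by $g/\sqrt3$, where $g$ is the spin fermion coupling. For the susceptibility $\alpha_0\xi^2/[1+\xi^2({\bf q-Q})^2]$ one has $\lambda=g^2\alpha_0T/6\pi$.

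The averaged Green's function $\hat G(\omega)$ is the sum of all diagrams, continued analytically from large ${\rm Im}\,\omega$. Its $\tau_z=+1$ element is $G$, and $A=-{\rm Im}\,G/\pi$. No further approximation is made.

## III. THEORY OF THE QUASISTATIC LIMIT

### A. Summation of all diagrams

Write

$$
\lambda K_0(r/\xi)=\int dp\,h_p^2\,e^{-E_p|x|-ipy},\qquad E_p=\sqrt{p^2+\xi^{-2}},\qquad h_p^2=\frac{\lambda}{2E_p}. \tag{2}
$$

Between scatterings the electron moves with velocity $v(c,\pm c')$, so $x$ increases along every path. At fixed $p$, an interaction line therefore factorizes exactly. Each segment of duration $t$ that it spans contributes $\exp[-vt(cE_p+ic'\tau_zp)]$.

Introduce bosons $a_j(p)$, $j=1,2,3$, and define

$$
\Lambda=\sum_j\int dp\,E_p\,a_j^\dagger a_j,\qquad P=\sum_j\int dp\,p\,a_j^\dagger a_j,\qquad J=\sum_j\alpha_j\int dp\,h_p\,a_j .
$$

Wick's theorem for these bosons reproduces each diagram, including its ordered product of spin matrices. Hence

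$$
\hat G=-i\langle0|B^{-1}|0\rangle,\qquad B=vZ+i(\delta\tau_z-\omega)+i(J+J^\dagger),\qquad Z=c\Lambda+ic'\tau_zP. \tag{3}
$$

Let $\|\psi\|_+^2=\langle\psi,\Lambda\psi\rangle$. We regard $B$ as a quadratic form on states with finite $\|\psi\|+\|\psi\|_+$. The inequality $|P|\le\Lambda$ and the Cauchy–Schwarz inequality give

$$
|\langle\chi,Z\psi\rangle|\le\|\chi\|_+\|\psi\|_+,\qquad \|J\psi\|\le b\|\psi\|_+,\qquad b^2=3\int dp\,\frac{h_p^2}{E_p}=\frac{3\pi\lambda\xi}{2}. \tag{4}
$$

Moreover,

$$
{\rm Re}\langle\psi,B\psi\rangle=vc\|\psi\|_+^2+{\rm Im}\,\omega\,\|\psi\|^2. \tag{5}
$$

It follows that the diagram series converges to Eq. (3) for ${\rm Im}\,\omega>4b^2/vc$. No momentum cutoff is needed.

Let $B_n$ be the restriction of $B$ to states with at least $n\ge1$ bosons. On these states $\|\psi\|^2\le(\xi/n)\|\psi\|_+^2$. Thus $B_n$ is bounded and coercive for ${\rm Im}\,\omega\ge0$, and it is invertible by the Lax–Milgram theorem.

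Denote the $n$-boson block of $-iB_n^{-1}$ by ${\cal G}_n$. Block elimination gives

$$
{\cal G}_n^{-1}=\omega-\delta\tau_z+ivZ-J{\cal G}_{n+1}J^\dagger,\qquad {\cal G}_0=\hat G . \tag{6}
$$

This replaces the recursion of SPS.

The self-energy is $\hat\Sigma=-i\langle0|JB_1^{-1}J^\dagger|0\rangle$. By Eq. (5), its imaginary part is strictly negative, so $B$ itself is invertible at every real $\omega$. The same argument applies if some of the modes are removed or a constant Hermitian matrix is added to $H$.

### B. Convergence of the recursion

Let $\Sigma^{(N)}$ be obtained by setting ${\cal G}_{N+1}=0$. **For all real $\omega$ and $\delta$, and all $\lambda$ and $\xi$,**

$$
|\Sigma-\Sigma^{(N)}|\le\frac{vc}{\xi}\,\frac{y^{N+1}}{N!},\qquad y=\frac{3\pi\lambda\xi^2}{2v^2c^2}. \tag{7}
$$

To prove this, let $f$ be the normalized zero-boson state of the electron. Let $\psi$ solve $B_1\psi=J^\dagger f$ within the sectors with $1,\dots,N$ bosons. Let $\chi$ solve the untruncated equation $B_1^\dagger\chi=J^\dagger f$. Evaluating $\langle\chi,B_1\psi\rangle$ in two ways gives

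$$
|\Sigma-\Sigma^{(N)}|=|\langle J\chi_{N+1},\psi_N\rangle|,
$$

where subscripts count bosons.

Pair the equation for $\psi$ with the part of $\psi$ that has more than $n$ bosons, and take the real part. With the convention $\|\psi_0\|=1$, this gives $vc\|\psi_{n+1}\|_+\le b\|\psi_n\|$. Therefore $\|\psi_n\|^2\le y^n/n!$. The same bounds hold for $\chi$, and Eq. (7) follows from Eq. (4).

## IV. QUASIPARTICLE PROPERTIES

The pseudogap regime is that of large $\xi\sqrt\lambda/v$. Define

$$
L={\rm arsinh}\frac{\xi\sqrt\lambda}{v},\qquad \Delta^2=\lambda L,\qquad
\gamma=\frac32\sqrt{\frac\pi2}\,\cos\frac\theta2\;\frac{\lambda}{\Delta}\ln L . \tag{8}
$$

The leading-logarithm Green's function is

$$
G_\infty(\omega)=\Big\langle\frac{\omega+\delta}{(\omega+i0)^2-\delta^2-{\bf S}^2}\Big\rangle , \tag{9}
$$

where ${\bf S}$ is Gaussian with variance $\Delta^2$ per component.

**Main result.** Fix $\theta<\pi$ and $M>0$. There are constants $C$ and $L_0$, depending only on $\theta$ and $M$, such that for $L\ge L_0$, $|\delta|\le M\sqrt\lambda$ and real $|\omega|\le M\Delta$,

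$$
\Big|G(\omega)-G_\infty(\omega)+\frac{i\gamma}{\Delta^2}\Big|\le C\,\frac{\lambda+\sqrt\lambda\,|\omega|}{\Delta^3}. \tag{10}
$$

The proof is in Appendices A and B. The allowed range of $\delta$ contains the entire hot region $2|\delta|<v/\xi$ of SPS.

The imaginary part of Eq. (10) is the line shape

$$
\boxed{\,A(\omega)=\frac{1}{\sqrt{2\pi}\,\Delta^3}\Big[\omega^2e^{-\omega^2/2\Delta^2}+\frac32\lambda\cos\frac\theta2\,\ln L+O\big(\lambda+\sqrt\lambda|\omega|\big)\Big]\,} \tag{11}
$$

Its *relative* error is $O[(\ln L)^{-1/2}]$ uniformly in $|\omega|\le M\Delta$. At $\omega=0$ it is $O(1/\ln L)$, and at the peaks $\omega=\pm\sqrt2\Delta$ it is $O(L^{-1/2})$.

The leading-logarithm line shape thus holds only for $\omega^2\gg\lambda\ln L$. Below that scale the pseudogap has a flat floor, of relative height

$$
\frac{A(0)}{A(\sqrt2\Delta)}=\frac{3e}{4}\cos\frac\theta2\;\frac{\ln L+O(1)}{L}. \tag{12}
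$$

For $|\omega|\le M\sqrt\lambda$, Eq. (9) gives $G_\infty=-(\omega+\delta)/\Delta^2+O(\lambda/\Delta^3)$. The self-energy there is

$$
\Sigma=\frac{\Delta^2}{\omega+\delta+i\gamma}\,\big[1+O(1/\ln L)\big]. \tag{13}
$$

This has the familiar precursor form. Its width, however, is $\gamma$, which exceeds $v/\xi$ by a factor $e^L$, up to powers of $L$.

The origin of the floor is simple. In a uniform gap of size $s$, an electron at the Fermi energy can still reach the reconstructed Fermi surface by exchanging a spin fluctuation of momentum $\sim s/v$. Equation (B7) below shows that this produces the weight $3\lambda c/2s^3$. Its average with the measure $s^2ds$ is logarithmic between $s\sim\sqrt\lambda$ and $s\sim\Delta$. The work of the proof is to show that the two nonperturbative regions, small $s$ and $s\simeq|\omega|$, stay within the error in Eq. (10).

The available results at the hot spot compare as follows.

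| Treatment | $\Delta\,A(0)$ at large $\xi$ |
|---|---|
| Leading logarithms [5,7,8] | $0$ |
| One loop [6] | $\propto v\Delta/\lambda\xi$ |
| Fraction of SPS with damping $nv/\xi$ [1,9] | $0.596\,(v/\xi\Delta)^{2/3}$ |
| Exact, Eq. (11) | $\dfrac{3\cos(\theta/2)}{2\sqrt{2\pi}}\,\dfrac{\ln L}{L}$ |

SPS also give a version of their recursion built from Bessel functions. It does not depend on $\theta$, so it cannot reproduce Eq. (11) either.

In the renormalized classical regime, $\xi\propto e^{T_0/T}$ and $\lambda\propto T$, so that $\Delta$ is constant. The pseudogap then fills as $T\ln(T_0/T)$. The second and third rows of the table would give activated behavior.

## V. SPIN AND CHARGE VERTEX FUNCTIONS

Consider the vertices with two retarded legs at $\omega=\delta=0$. For momentum transfer $0$ or ${\bf Q}$, the bare charge vertex is $O=1$ or $\tau_x$, and the bare spin vertex is $O=\sigma_z$ or $\tau_x\sigma_z$.

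Inserting $O$ leaves the path directed, so the argument of Sec. III applies. Spin and branch symmetry make the full vertex proportional to $O$, and

$$
\Gamma_O\,O=-G^{-2}\langle0|B^{-1}OB^{-1}|0\rangle=O-\langle0|JB_1^{-1}OB_1^{-1}J^\dagger|0\rangle . \tag{14}
$$

This holds for every $\xi$.

Now set $v=\lambda=1$. Let ${\bf S}$ be the field of the modes $|p|<1$, which has variance $L$ per component, and let $s=|{\bf S}|$. Equation (A8) states that for any normalized zero-boson state $f$,

$$
B^{-1}f=-i\,\frac{\boldsymbol\alpha\cdot{\bf S}}{s^2}\,f+O(L^{-3/4})
$$

in norm. The same holds for $B^\dagger$ with $i\to-i$. The leading term has norm $\langle s^{-2}\rangle^{1/2}=L^{-1/2}$. Therefore

$$
G^2\,\Gamma_O\,O=\Big\langle\frac{(\boldsymbol\alpha\cdot{\bf S})\,O\,(\boldsymbol\alpha\cdot{\bf S})}{s^4}\Big\rangle+O(L^{-5/4}).
$$

The average equals $O/L$ for the charge vertices and $-O/3L$ for the spin vertices. Equation (10) gives $G=-i(\gamma/\Delta^2)[1+O(1/\ln L)]$. **For either momentum transfer,**

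$$
\Gamma^{\rm s}=\frac{8}{27\pi\cos^2(\theta/2)}\Big(\frac{L}{\ln L}\Big)^2\big[1+O(1/\ln L)\big],\qquad
\frac{\Gamma^{\rm c}}{\Gamma^{\rm s}}=-3+O(L^{-1/4}). \tag{15}
$$

The enhancement of the spin vertex found by SPS survives, but it is only logarithmic in $\xi$. The suppression of the charge vertex does not survive at large $\xi$.

Indeed, $\Gamma^{\rm c}$ is real, by the symmetry stated at the start of Appendix B, and it is continuous in $\lambda$. The bounds of Sec. III B give $|\Gamma^{\rm c}-1|\le e^y-1$, so it tends to $1$ at weak coupling. By Eq. (15) it tends to $-\infty$ at strong coupling. It must therefore pass through zero. A small charge vertex at intermediate $\xi$ is consistent with this crossing, but does not imply that hot electrons decouple from charge modes as the correlations grow.

## VI. CONCLUSIONS

Equations (6), (7) and (14) solve the quasistatic hot-spot model with its Ornstein–Zernike correlator. Equations (11) and (15) give the line shape and the vertices at large $\xi$. The pseudogap is parametrically shallower than in the factorized model, and its depth depends on the angle between the Fermi velocities.

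The results concern Eq. (1), so applying them to a lattice model requires static Gaussian fluctuations and a gap small compared with the bandwidth. Antiparallel velocities are excluded. We have not computed the constant that accompanies $\ln L$ in Eq. (12). It matters at moderate $\xi$, where Eq. (6) should be used.

## APPENDIX A: BOUNDS ON THE RESOLVENT

In both appendices $v=\lambda=1$, $\xi\ge1$, $\omega$ is real and $|\delta|\le M$. The symbol $\lesssim$ hides constants that depend only on $\theta$ and $M$. We write $\|r\|_-=\sup_\chi|\langle\chi,r\rangle|/\|\chi\|_+$. A tilde marks the corresponding object for $B^\dagger$, for which all estimates hold with the same proofs.

Fix $\mu\in[0,1]$ and a vector ${\bf S}_0$. In this appendix, $B=B({\bf S}_0)$ is Eq. (3) with the modes $|p|<\mu$ removed and $i\boldsymbol\alpha\cdot{\bf S}_0$ added. The original operator is the case $\mu=0$, ${\bf S}_0=0$.

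Call the modes $\mu<|p|<1$ slow and the modes $|p|>1$ fast. Define

$$
S_j=S_{0j}+\int_{\rm slow}dp\,h_p(a_j+a_j^\dagger),\qquad s=|{\bf S}|,\qquad d=\big|s-|\omega|\big| .
$$

The $S_j$ commute and are Gaussian in the vacuum.

### 1. One-loop matrix at fixed slow field

With $N=\boldsymbol\alpha\cdot{\bf S}+\delta\tau_z-\omega$, let

$$
X_p=(cE_p+ic'\tau_zp+iN)^{-1},\qquad D=iN+Y,\qquad Y=\sum_j\int_{\rm fast}dp\,h_p^2\,\alpha_jX_p\alpha_j .
$$

The Hermitian part of $X_p^{-1}$ is $cE_p$, and the smallest singular value of $\boldsymbol\alpha\cdot{\bf S}-\omega$ is $d$. Hence $\|X_p\|\lesssim(E_p+d)^{-1}$. Also $\|\partial X_p\|\le\|X_p\|^2$, where $\partial$ is any derivative $\partial/\partial S_j$. It follows that $Y$ and $\partial Y$ are bounded.

We claim that

$$
\|D^{-1}\|\lesssim(1+d)^{-1},\qquad \|\partial D^{-1}\|\lesssim(1+d)^{-2}. \tag{A1}
$$

The second bound follows from the first. The first is immediate for large $d$, so suppose $d$ is bounded.

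Let ${\bf n}={\bf S}/s$, with any unit vector if $s=0$. Split a spinor as $x=x'+x''$ into eigenvectors of $\boldsymbol\alpha\cdot{\bf n}$, where $x'$ belongs to the eigenvalue of $\boldsymbol\alpha\cdot{\bf S}$ nearest to $\omega$. Keeping only the spin component along ${\bf n}$ gives

$$
{\rm Re}\langle x,Dx\rangle=\frac c2\sum_j\int_{\rm fast}dp\,|X_p\alpha_jx|^2\ge\frac c2\int_{1<|p|<2}dp\,|X_p(\boldsymbol\alpha\cdot{\bf n})x|^2 .
$$

For $1<|p|<2$,

$$
|x'|^2=\big|\langle(X_p^{-1})^\dagger x',X_p(\boldsymbol\alpha\cdot{\bf n})x\rangle\big|\lesssim|x'|\,|X_p(\boldsymbol\alpha\cdot{\bf n})x| .
$$

Hence $|x'|^2\lesssim|x||Dx|$.

If $s+|\omega|$ is bounded, the same argument applies to $x''$. If it is large, projecting $Dx$ gives $(s+|\omega|)|x''|\le|Dx|+C|x|$. In both cases $|x|\lesssim|Dx|$, which proves Eq. (A1).

### 2. Approximate inverse

For a state $x$ without fast bosons, define $Wx=u_0+u_1$ by

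$$
u_0=D^{-1}x,\qquad u_1=-i\sum_j\int_{\rm fast}dp\,h_p\,X_p\alpha_j\,a_j^\dagger(p)\,u_0 .
$$

The definitions of $D$ and $X_p$ cancel the terms with zero and one fast boson, apart from the action of the slow part of $Z$. Thus

$$
BWx=x+r[x],\qquad r[x]=Z_{\rm slow}Wx+iJ^\dagger_{\rm fast}u_1 . \tag{A2}
$$

Since $\int_1^\infty dp\,p^{-1}(p+d)^{-2}\lesssim(1+d)^{-3/2}$,

$$
\|u_0\|\lesssim\|(1+d)^{-1}x\|,\qquad \|u_1\|\lesssim\|(1+d)^{-7/4}x\| . \tag{A3}
$$

As a function of ${\bf S}$, the map $W$ is bounded and $\|\partial W\|\lesssim(1+d)^{-2}$. For slow $p$ we have $[a_j(p),W]=h_p\partial_jW$, and $\int_{\rm slow}E_ph_p^2\,dp\le1$. The slow modes therefore contribute at most $C\|(1+d)^{-2}x\|+C\|x\|_+$ to $\|Wx\|_+$. The fast modes contribute at most $C\|u_0\|$.

Equation (4) holds for $J_{\rm fast}$ with $b^2\le3$. Altogether,

$$
\|Wx\|+\|Wx\|_+\lesssim\|x\|+\|x\|_+,\qquad \|r[x]\|_-\lesssim\|(1+d)^{-7/4}x\|+\|x\|_+ . \tag{A4}
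$$

### 3. A bound uniform in $\xi$

Suppose $B\psi=x+r$, where $x$ is now any normalizable state and $\|r\|_-<\infty$. We show that

$$
\|\psi\|+\|\psi\|_+\lesssim\|x\|+\|r\|_- . \tag{A5}
$$

Let $\bar\psi$ be the part of $\psi$ without fast bosons. Each fast boson has $E_p\ge1$, so $\|\psi-\bar\psi\|\le\|\psi\|_+$. By the adjoint forms of Eqs. (A2) and (A4),

$$
\|\bar\psi\|^2=\langle\tilde W\bar\psi,x+r\rangle-\langle\tilde r[\bar\psi],\psi\rangle
\lesssim(\|\bar\psi\|+\|\psi\|_+)(\|x\|+\|r\|_-+\|\psi\|_+).
$$

Hence $\|\psi\|\lesssim\|x\|+\|r\|_-+\|\psi\|_+$. Equation (5) gives $c\|\psi\|_+^2\le\|x\|\|\psi\|+\|r\|_-\|\psi\|_+$. These two inequalities imply Eq. (A5).

### 4. Consequences

Let $f$ be a normalized zero-boson state, $\psi=B^{-1}f$, and $\nu=\|(1+d)^{-7/4}f\|$. Then

$$
\|\psi-D^{-1}f\|\lesssim\nu,\qquad \|\partial\psi/\partial S_{0j}\|\lesssim\nu . \tag{A6}
$$

The first bound follows from $\psi-Wf=-B^{-1}r[f]$, Eqs. (A3)–(A5), and $\|f\|_+=0$.

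For the second, use $\partial\psi/\partial S_{0j}=-iB^{-1}\alpha_j\psi$. By the first bound and Eq. (A5), we may replace $\alpha_j\psi$ by $x=\alpha_jD^{-1}f$ at a cost $O(\nu)$. Equation (A1) gives $\|(1+d)^{-1}x\|+\|x\|_+\lesssim\nu$. Both terms of $B^{-1}x=Wx-B^{-1}r[x]$ are then $O(\nu)$.

If ${\bf S}$ is centered with variance $L$ per component, its probability density is at most $(2\pi L)^{-3/2}$. Therefore

$$
\langle(1+d)^{-7/2}\rangle\lesssim(1+\omega^2)L^{-3/2}. \tag{A7}
$$

Finally, take the original operator at $\omega=\delta=0$. Then $\|D^{-1}-(i\boldsymbol\alpha\cdot{\bf S})^{-1}\|\lesssim1/[s(1+s)]$, and the mean square of this bound is $O(L^{-3/2})$. With Eqs. (A6) and (A7),

$$
\|B^{-1}f-(i\boldsymbol\alpha\cdot{\bf S})^{-1}f\|\lesssim L^{-3/4}. \tag{A8}
$$

## APPENDIX B: EVALUATION OF THE GREEN'S FUNCTION

Complex conjugation, combined with $\sigma_y$ and $p\to-p$, maps $B(\omega,\delta)$ to $B(-\omega,-\delta)$. Hence $G(-\omega,-\delta)=-G(\omega,\delta)^*$, and we may assume $0\le\omega\le M\sqrt L$.

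Let $R\ge24+8M$ be a constant, fixed below in terms of $\theta$ and $M$. Put

$$
q=R+\omega,\qquad \mu=R/q .
$$

We must prove Eq. (10) with an error $O(qL^{-3/2})$.

### 1. Freezing the slowest modes

The modes $|p|<\mu$ produce a Gaussian field ${\bf S}_0$ of variance $L'={\rm arsinh}(\mu\xi)$, where $0\le L-L'\le\ln q$. The original operator is $B=Z_<+B({\bf S}_0)$, with $Z_<$ the contribution of these modes to $Z$.

Let $\Psi=B({\bf S}_0)^{-1}f$, with ${\bf S}_0$ regarded as an operator. Then $B\Psi=f+Z_<\Psi$. Write $\|\cdot\|_<$ for the part of $\|\cdot\|_+$ due to the modes $|p|<\mu$. Since $\int_{|p|<\mu}E_ph_p^2\,dp=\mu$, Eqs. (A6) and (A7) give

$$
\|\Psi\|_<^2\lesssim\mu\langle\nu^2\rangle\lesssim\mu(1+\omega^2)L^{-3/2}\lesssim qL^{-3/2}.
$$

The difference $e=B^{-1}f-\Psi$ satisfies $Be=-Z_<\Psi$, so $c\|e\|_+\le\|\Psi\|_<$. The adjoint equation gives $\langle f,e\rangle=-\langle\tilde\Psi,Z_<(\Psi+e)\rangle$, which is therefore $O(qL^{-3/2})$.

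By rotation invariance,

$$
G=\sqrt{\frac2\pi}\,L'^{-3/2}\int_0^\infty ds\,s^2e^{-s^2/2L'}g(s)+O(qL^{-3/2}). \tag{B1}
$$

Here $g(s)$ is $-i\langle f,B(s)^{-1}f\rangle$ averaged over the two spin states, and $B(s)$ denotes $B({\bf S}_0)$ at ${\bf S}_0=s\hat{\bf z}$. For this operator, Eq. (4) holds with $b^2\le3/\mu=3q/R$.

### 2. Rotating the contour

Define $\kappa$ by $\tan\kappa=c/32$. Suppose $\omega>R$, and let $s=s'-i\eta$ lie in the sector $-\kappa\le\arg s<0$.

Let $\Pi_\pm$ project on $\alpha_z=\pm1$, and set

$$
U=\Pi_++e^{i\varphi}\Pi_-,\qquad \sin\varphi=\frac{2\eta}{s'+\omega},\qquad 0<\varphi<\frac\pi2 .
$$

The Hermitian part of $iU(s\alpha_z-\omega)$ is at least $\eta$. Also $\epsilon\equiv\|U-1\|\le4\eta/(s'+\omega)\le c/8$. Therefore

$$
{\rm Re}\langle\psi,UB(s)\psi\rangle\ge\eta\|\psi\|^2+c\|\psi\|_+^2-\epsilon\big(\|\psi\|_+^2+M\|\psi\|^2+2b\|\psi\|\|\psi\|_+\big).
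$$

Now $b^2\le6\omega/R$, which gives

$$
2\epsilon b\|\psi\|\|\psi\|_+\le\frac c4\|\psi\|_+^2+\frac{12\eta}{R}\|\psi\|^2 .
$$

In addition, $\epsilon M\le4M\eta/R$. We obtain

$$
{\rm Re}\langle\psi,UB(s)\psi\rangle\ge\frac c2\|\psi\|_+^2+\frac\eta2\|\psi\|^2. \tag{B2}
$$

Thus $g$ is analytic in the sector. It is also analytic near each real $s$, by Eq. (A5).

For $\omega>R$ we rotate the contour in Eq. (B1) to the ray $\arg s=-\kappa$. The arc at infinity vanishes by the bounds in the next subsection.

For $\omega\le R$ we keep the real axis. The interval $s<2q\le4R$ then contributes $O(L^{-3/2})$, by Eq. (A5). The same interval contributes $O(L^{-3/2})$ to Eq. (9).

### 3. Convergent expansion on the contour

Let $q_s=q+|s|$, and let $B^{(0)}$ be $B(s)$ without $J$ and $J^\dagger$. On each joint eigenspace of $\Lambda$ and $P$ it is a $4\times4$ matrix, and

$$
\|(B^{(0)})^{-1}\|\le\frac{C_0(\theta)}{\Lambda+q_s} \tag{B3}
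$$

in the following two regions.

* **The closed sector with $|s|\ge2q$.** If $\Lambda\le|s|/4$, the term $is\alpha_z$ dominates and all singular values are at least $|s|/4$. Otherwise the Hermitian part is at least $c\Lambda-\eta\ge c\Lambda/2$.
* **The whole ray, when $\omega>R$.** If $\Lambda+|s|\le\omega/4$, the term $-i\omega$ dominates and all singular values are at least $\omega/2$. Otherwise Eq. (B2), with $J=0$, gives the bound.

By Eq. (4),

$$
\|(\Lambda+q_s)^{-1/2}(J+J^\dagger)(\Lambda+q_s)^{-1/2}\|\le2\sqrt{\frac{3q}{Rq_s}} .
$$

We now also require $R\ge48C_0^2$. The expansion $g=g_0+g_2+g_4+\dots$ in powers of $J+J^\dagger$ then converges geometrically in both regions. Odd orders vanish.

The first and last vertices act on zero-boson states $x$. For these,

$$
\|(\Lambda+q_s)^{-1/2}J^\dagger x\|^2\le3|x|^2\int_\mu^\infty\frac{dp}{p(p+q_s)}\lesssim|x|^2\,\frac{\ln q_s}{q_s}.
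$$

Consequently,

$$
|g_2|\lesssim\frac{\ln q_s}{q_s^3},\qquad |g-g_0-g_2|\lesssim\frac{q\ln q_s}{q_s^4}. \tag{B4}
$$

The higher orders, and the part of $g_2$ with $|s|<2q$, therefore contribute $O(L^{-3/2}\ln q)$ to Eq. (B1).

### 4. The two remaining terms

The zeroth order is $g_0=(\omega+\delta)/(\omega^2-\delta^2-s^2)$. It gives $G_\infty$ with variance $L'$ in place of $L$.

By scaling, $G_\infty=(\omega+\delta)L^{-1}F[(\omega^2-\delta^2)/L]$. The function $F(z)$ is analytic in $\sqrt z$, so $F$ and $zF'$ are bounded on bounded sets. Replacing $L'$ by $L$ thus costs $O(qL^{-2}\ln q)$, which is within the allowed error.

It remains to evaluate, for $|s|\ge2q$, the spin average of

$$
g_2=i\langle f,(B^{(0)})^{-1}J(B^{(0)})^{-1}J^\dagger(B^{(0)})^{-1}f\rangle . \tag{B5}
$$

In each of the three resolvents, set $\omega=\delta=0$ and replace $E_p$ by $|p|$. By Eq. (B3) and the resolvent identity, this changes $g_2$ by $O(q\ln q_s/q_s^4)$, which is again negligible.

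The outer resolvents become $-i\alpha_z/s$. Since $\tau_z$ anticommutes with $\alpha_z$, the middle one becomes $(c|p|-ic'\tau_zp-is\alpha_z)/(p^2+s^2)$, and

$$
\sum_j\alpha_j\,\frac{c|p|-ic'\tau_zp-is\alpha_z}{p^2+s^2}\,\alpha_j=\frac{3c|p|+3ic'\tau_zp+is\alpha_z}{p^2+s^2}. \tag{B6}
$$

The second term on the right is odd in $p$. The third is off-diagonal in the branch index. Only the first contributes, giving

$$
-\frac{3ic}{s^2}\int_\mu^\infty\frac{p\,dp}{E_p(p^2+s^2)}=-\frac{3\pi ic}{2s^3}+O(|s|^{-4}). \tag{B7}
$$

Here we used $\mu\le1$ and $\int_0^\infty(1-p/E_p)\,dp=1/\xi\le1$.

On either contour,

$$
\int_{|s|>2q}\frac{ds}{s}\,e^{-s^2/2L'}=\frac12\ln L+O(\ln q).
$$

Inserting Eq. (B7) into Eq. (B1) therefore gives

$$
-\frac{3ic}{2}\sqrt{\frac\pi2}\,\frac{\ln L}{L^{3/2}}+O(L^{-3/2}\ln q)=-\frac{i\gamma}{\Delta^2}+O(qL^{-3/2}).
$$

This completes the proof of Eq. (10).

## REFERENCES

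[1] J. Schmalian, D. Pines and B. Stojković, Phys. Rev. B **60**, 667 (1999); arXiv:cond-mat/9804129.

[2] M. V. Sadovskii, Sov. Phys. JETP **50**, 989 (1979).

[3] O. Tchernyshyov, Phys. Rev. B **59**, 1358 (1999).

[4] E. Z. Kuchinskii and M. V. Sadovskii, JETP **88**, 968 (1999).

[5] A. A. Katanin, Phys. Rev. B **72**, 035111 (2005); arXiv:cond-mat/0501331.

[6] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I France **7**, 1309 (1997).

[7] T. A. Sedrakyan and A. V. Chubukov, Phys. Rev. B **81**, 174536 (2010).

[8] M. Ye and A. V. Chubukov, arXiv:1905.11412; Phys. Rev. B **108**, L081118 (2023).

[9] F. Z. Bendjeddou, D. V. Efremov and M. N. Kiselev, arXiv:2611.08280.

[10] R. Kubo, J. Math. Phys. **4**, 174 (1963).

[11] M. V. Sadovskii, arXiv:2611.01574.

[12] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

[13] J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).
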